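\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Universal groups of uncountable weight]{There is no universal topological group of uncountable weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weight; Universal topological group; $\kappa$-narrow; Isometry group; Stationary set}
\subjclass{Primary 54H11, 22A05; Secondary 54A25, 54E35, 03E05}

\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\cf}{cf}
\def\om{\omega}
\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\sm{\setminus}
\let\sub=\subseteq

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\begin{document}

\begin{abstract}
We prove in ZFC that if $\kappa$ is an uncountable cardinal, then no topological group of weight $\kappa$ contains a copy of every topological group of weight $\kappa$. Hence Uspenskij's 1986 theorem on the existence of a universal second countable group does not extend to any other weight.

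More precisely, a $\kappa$-narrow group $H$ which contains copies of all groups of weight $\kappa>\om$ satisfies $w(H)\geq 2^\kappa$, and this bound is attained. It follows that exactly $2^\kappa$ groups of weight $\kappa$ are needed to contain, between them, all groups of that weight.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Every Tychonoff space of infinite weight $\kappa$ embeds in the cube $[0,1]^\kappa$, which has the same weight. By analogy, a topological group of weight $\kappa$ is called \textit{universal} if it contains a copy of every topological group of weight at most $\kappa$. Uspenskij found two universal groups of countable weight, the homeomorphism group of the Hilbert cube \cite{U1} and the isometry group of the Urysohn space \cite{U2}.

Whether there is a universal group of any uncountable weight is a well-known problem (see \cite{Pe,MP}). As far as we know, it has not been settled for a single uncountable cardinal. The known positive results concern smaller classes of groups. If $W$ is one of Uspenskij's groups, then $W^\kappa$ contains all $\om$-narrow groups of weight $\kappa$, by Guran's embedding theorem (see \cite[Section~3.4]{AT}). Under the Generalized Continuum Hypothesis, there are universal objects of each infinite weight among Abelian groups (Shkarin \cite{Shk}) and among SIN groups (Doucha \cite{Do}). In the other direction, Mbombo and Pestov \cite{MP} ruled out a natural candidate, the isometry group of Kat\v{e}tov's non-separable version of the Urysohn space.

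We solve the problem in the negative for all uncountable cardinals, without additional set-theoretic assumptions. The main result, Theorem~\ref{Th:Main}, says that if $\kappa>\om$ and a $\kappa$-narrow group $H$ contains copies of all groups of weight $\kappa$, then $w(H)\geq 2^\kappa$.

The plan of the proof resembles that of Tkachenko's estimate $|C(X)|\leq nw(X)^{Nag(X)}$ for the number of continuous real-valued functions on a Tychonoff space \cite[Theorem~2.1]{Tk}. He fixes a small dense set $D$ in $C_p(X)$ and counts in two steps. First, every function is accounted for by a small subset $B$ of $D$. Second, each $B$ accounts for few functions. We count subgroups in a similar way. To a linearly ordered set $L$ we assign a group $G_L$. For suitable $L$, a copy of $G_L$ in $H$ gives rise to a countable subset of a fixed dense set, and each small subset of the dense set can serve only few of these orders. In \cite{Tk} the two steps follow from the tightness and monolithicity of $C_p(X)$. Here they are supplied by Propositions~\ref{Pro:Red} and~\ref{Pro:Count}.

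Section~\ref{Sec:2} contains the counting and does not involve groups. It adapts Shelah's method of skeleton-like sequences and invariants of linear orders \cite{Sh}, which is also presented in \cite{KSTT,FS}. In particular, the ideas of reading a stationary set off a gap, and of identifying a gap by a small set and one more element, belong to that method. We give full proofs, since we need a version which tolerates errors and covers every uncountable cardinal.

In Section~\ref{Sec:3} we encode a linear order in a homogeneous metric space. Homogeneous extensions of the same weight were constructed by Uspenskij \cite{U3}. We use the known device of gluing copies of a space along a free group (compare \cite{MS}), and check that the new points have finite supports, as in Kat\v{e}tov's construction \cite{Ka}.

The main new step is in Section~\ref{Sec:4}. We show there that every topological group containing $G_L$ carries a skeleton-like copy of $L$, however much the embedding distorts distances.

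\subsection{Notation and terminology}\label{SubS}
Topological groups are Hausdorff, and the weight $w(X)$ is always taken to be infinite. A \textit{copy} of $G$ in $H$ is a subgroup of $H$ topologically isomorphic to $G$.

A group is \textit{$\kappa$-narrow} if it can be covered by at most $\kappa$ left translates of any neighborhood of the identity $e$. Groups of weight at most $\kappa$ are $\kappa$-narrow, and so are arbitrary products of $\kappa$-narrow groups (see \cite[Chapter~5]{AT}). Every neighborhood of $e$ contains the set $\{x:\rho(e,x)<1\}$ for some continuous left-invariant pseudometric $\rho$ (see \cite[Section~3.3]{AT}).

For a metric space $X$, we denote by $\Iso(X)$ the topological group of isometries of $X$ onto itself, with the topology of pointwise convergence. The space $X$ is \textit{ultrahomogeneous} if every isometry between finite subsets of $X$ extends to an element of $\Iso(X)$.

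Let $L$ be a linearly ordered set. Its reverse is $L^*$, and $+$ and $\sum$ denote ordered sums. Given a finite set $E\sub L$ and $a,b\in L$, we write $a\sim_E b$ if the closed interval with end points $a$ and $b$ is disjoint from $E$. We will often use the following remark. Suppose that $L=A\cup B$, where $A<B$ are non-empty, $A$ has no largest element, and $B$ has no least element. Then $a\sim_E b$ for all sufficiently large $a\in A$ and all sufficiently small $b\in B$.

Let $\mu$ be a regular uncountable cardinal. The class of $S\sub\mu$ modulo non-stationary sets is denoted by $[S]$. By Solovay's theorem, every stationary subset of $\mu$ can be partitioned into $\mu$ stationary sets \cite[Theorem~8.10]{Je}. Hence there are $2^\mu$ classes $[S]$.

\section{The number of gaps in chains}\label{Sec:2}
The next definition is a quantitative form of Shelah's notion of a skeleton-like sequence.

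\begin{Def}\label{Def:Chain}
Let $D$ be an infinite set, $f\colon D\times D\to\R$ a function, and $L$ a linearly ordered set. An \textit{$f$-chain of type $L$} is a pair $(p,q)$ of mappings of $L$ to $D$ with the following properties:
\begin{enumerate}
\item[(C1)] $f(p(a),q(b))\leq -4$ if $a<b$, and $f(p(a),q(b))\geq 4$ if $a\geq b$;
\item[(C2)] for every $y\in D$, there is a finite set $E(y)\sub L$ such that $a\sim_{E(y)}b$ implies
\[
|f(p(a),y)-f(p(b),y)|\leq 1,\qquad |f(y,q(a))-f(y,q(b))|\leq 1.
\]
\end{enumerate}
\end{Def}

For a regular uncountable cardinal $\mu$ and $S\sub\mu$, we put
\[
K(\mu,S)=\sum_{\alpha<\mu}J_\alpha,\quad\text{where}\quad
J_\alpha\cong\begin{cases}\om_1^*&\text{if }\alpha\in S,\\ \om^*&\text{if }\alpha\notin S.\end{cases}
\]
This set has cardinality $\mu$, and each of its subsets of smaller cardinality has a strict upper bound. A \textit{$(\mu,S)$-gap} in $L$ is a pair $(K,(b_n)_{n\in\om})$, where $K$ is a convex subset of $L$ isomorphic to $K(\mu,S)$, and $b_0>b_1>\cdots$ is a coinitial sequence in the set of all elements of $L$ lying above $K$.

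Our first lemma shows that if $f$ places two gaps at the same position, then the corresponding subsets of $\mu$ agree on a closed unbounded set.

\begin{lemma}\label{Le:Comp}
Let $(p,q)$ and $(p',q')$ be $f$-chains of types $L$ and $L'$. Let $(K,(b_n))$ be a $(\mu,S)$-gap in $L$ and $(K',(b'_n))$ a $(\mu,S')$-gap in $L'$. Suppose that for each $n\in\om$,
\begin{align*}
f(p(a),q'(b'_n))&\leq -3\quad\text{for all sufficiently large } a\in K,\\
f(p(b_n),q'(a'))&\geq 3\quad\text{for all sufficiently large } a'\in K'.
\end{align*}
Then $[S]=[S']$.
\end{lemma}

\begin{proof}
Write $K=\sum_{\alpha<\mu}J_\alpha$ and $K'=\sum_{\alpha<\mu}J'_\alpha$ as above, and pick points $a_\alpha\in J_\alpha$ and $a'_\alpha\in J'_\alpha$. Since $\mu$ has uncountable cofinality, there is $\alpha_0<\mu$ such that
\[
f(p(a_\alpha),q'(b'_n))\leq -3\quad\text{and}\quad f(p(b_n),q'(a'_\alpha))\geq 3
\]
for all $\alpha\geq\alpha_0$ and all $n\in\om$.

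Fix $\alpha\geq\alpha_0$, and let $E\sub L'$ be the finite set given by (C2) for the chain $(p',q')$ and the point $y=p(a_\alpha)$. If $a'\in K'$ and $n\in\om$ are large enough, then $a'\sim_E b'_n$. Hence $f(p(a_\alpha),q'(a'))\leq-2$ for all sufficiently large $a'\in K'$. In the same way, (C2) for $(p,q)$ and $y=q'(a'_\alpha)$ gives $f(p(a),q'(a'_\alpha))\geq 2$ for all sufficiently large $a\in K$. So we can choose $h(\alpha)<\mu$ such that
\begin{equation}\label{Eq:1}
f(p(a_\alpha),q'(a'))\leq -2\quad\text{and}\quad f(p(a),q'(a'_\alpha))\geq 2
\end{equation}
whenever $h(\alpha)\leq\delta<\mu$, $a\in J_\delta$, and $a'\in J'_\delta$.

Let $C$ be the set of limit ordinals $\delta$ with $\alpha_0<\delta<\mu$ such that $h(\alpha)<\delta$ whenever $\alpha_0\leq\alpha<\delta$. Then $C$ is closed and unbounded in $\mu$. Take $\delta\in C$. The points $a_\alpha$ with $\alpha_0\leq\alpha<\delta$ are cofinal in the part of $L$ below $J_\delta$, and $J_\delta$ has no least element. The same is true in $L'$. We apply (C2) at these two places, with $y=q'(a')$ and $y=p(a)$, respectively. Together with \eqref{Eq:1}, this gives:
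\begin{enumerate}
\item[(i)] for every $a'\in J'_\delta$, we have $f(p(a),q'(a'))\leq-1$ for all sufficiently small $a\in J_\delta$;
\item[(ii)] for every $a\in J_\delta$, we have $f(p(a),q'(a'))\geq1$ for all sufficiently small $a'\in J'_\delta$.
\end{enumerate}

Suppose that $\delta\in S\sm S'$. Then $J'_\delta$ is countable, while every countable subset of $J_\delta$ has a lower bound in $J_\delta$. By (i), a single $a\in J_\delta$ satisfies $f(p(a),q'(a'))\leq-1$ for all $a'\in J'_\delta$. This contradicts (ii). If $\delta\in S'\sm S$, then (ii) gives a single $a'\in J'_\delta$ with $f(p(a),q'(a'))\geq1$ for all $a\in J_\delta$, which contradicts (i). Thus $S\cap C=S'\cap C$.
\end{proof}

We say that a sequence $t\in(D\times D)^\om$ \textit{$(f,\mu)$-carries} the class $[S]$ if there exist an $f$-chain $(p,q)$ of some type $L$ and a $(\mu,S)$-gap $(K,(b_n))$ in $L$ such that $t(n)=(p(b_n),q(b_n))$ for each $n\in\om$. For $B\sub D$, let $\mathcal S(f,\mu,B)$ be the set of all classes which are $(f,\mu)$-carried by sequences in $B\times B$.

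\begin{prop}\label{Pro:Count}
Let $f\colon D\times D\to\R$, and let $\mu$ be a regular uncountable cardinal.
\begin{enumerate}
\item[{\rm (a)}] Every sequence $(f,\mu)$-carries at most one class.
\item[{\rm (b)}] If $B\sub D$ and $|B|<\mu$, then $|\mathcal S(f,\mu,B)|\leq|D|$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the notation of Lemma~\ref{Le:Comp} for two chains and their gaps.

(a) Suppose that $p(b_n)=p'(b'_n)$ and $q(b_n)=q'(b'_n)$ for each $n$. By (C1), all $a\in K$ and $a'\in K'$ satisfy
\begin{align*}
f(p(a),q'(b'_n))&=f(p(a),q(b_n))\leq-4,\\
f(p(b_n),q'(a'))&=f(p'(b'_n),q'(a'))\geq4.
\end{align*}
Hence $[S]=[S']$, by Lemma~\ref{Le:Comp}.

(b) For every class in $\mathcal S(f,\mu,B)$, choose a chain $(p,q)$ and a gap $(K,(b_n))$ which witness its membership. The set $K\cap\bigcup_{y\in B}E(y)$ has cardinality less than $\mu$, so it has a strict upper bound $c\in K$. Since $K$ is convex, $a\sim_{E(y)}c$ whenever $y\in B$ and $c\leq a\in K$. We assign the pair $(p(c),q(c))\in D\times D$ to the class.

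It suffices to show that this assignment is one-to-one. Suppose that $p(c)=p'(c')$ and $q(c)=q'(c')$, and take $a\in K$ and $a'\in K'$ with $a\geq c$ and $a'\geq c'$. The points $q'(b'_n)$ and $p(b_n)$ are in $B$, so (C2) and (C1) give
\begin{align*}
f(p(a),q'(b'_n))&\leq f(p(c),q'(b'_n))+1=f(p'(c'),q'(b'_n))+1\leq-3,\\
f(p(b_n),q'(a'))&\geq f(p(b_n),q'(c'))-1=f(p(b_n),q(c))-1\geq3.
\end{align*}
By Lemma~\ref{Le:Comp}, the two classes coincide.
\end{proof}

\begin{thm}\label{Th:Order}
Let $\kappa$ be an uncountable cardinal and $\mathcal F$ a family of real-valued functions on $\kappa\times\kappa$ with $|\mathcal F|<2^\kappa$. Then there is a linearly ordered set $L$ of cardinality $\kappa$ such that no $f\in\mathcal F$ admits an $f$-chain of type $L$.
\end{thm}

\begin{proof}
Let $\theta=\kappa+|\mathcal F|$, so that $\theta<2^\kappa$. For a regular uncountable $\mu\leq\kappa$, put
\[
\mathcal S_\mu=\bigcup\{\mathcal S(f,\mu,\beta): f\in\mathcal F,\ \beta<\mu\},
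\]
where the ordinal $\beta$ is regarded as a subset of $\kappa$. Proposition~\ref{Pro:Count}(b) implies that $|\mathcal S_\mu|\leq\theta$.\smallskip

\noindent{\bf Case 1.} \textit{The cardinal $\kappa$ is regular.} Choose $S\sub\kappa$ with $[S]\notin\mathcal S_\kappa$, and let $L=K(\kappa,S)+\om^*$. If there were an $f$-chain of type $L$ with $f\in\mathcal F$, then some sequence would $(f,\kappa)$-carry $[S]$. This sequence lies in $\beta\times\beta$ for some $\beta<\kappa$, contrary to the choice of $S$.\smallskip

From now on $\kappa$ is singular. Let $\nu=\cf\kappa$ and $\lambda=\nu^+$. Fix a strictly increasing sequence $(\mu_\xi)_{\xi<\nu}$ of regular cardinals greater than $\lambda$ with supremum $\kappa$. If $2^\mu=2^\kappa$ for some $\mu<\kappa$, we also require that $2^{\mu_0}=2^\kappa$. Partition $\{\delta<\lambda:\cf\delta=\om\}$ into stationary sets $T_\xi$, where $\xi<\nu$.

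Given a sequence $\bar S=(S_\xi)_{\xi<\nu}$ with $S_\xi\sub\mu_\xi$, we define an ordered set $L(\bar S)$ of cardinality $\kappa$. It is the union of disjoint blocks $I_\delta$, for $\delta<\lambda$, placed in decreasing order: $I_\delta<I_\gamma$ if $\gamma<\delta$. The block $I_\delta$ is a copy of $K(\mu_\xi,S_\xi)$ if $\delta\in T_\xi$, and a single point if $\cf\delta\neq\om$. Pick $c_\delta\in I_\delta$ for each $\delta<\lambda$.

Suppose that $(p,q)$ is an $f$-chain of type $L(\bar S)$, where $f\in\mathcal F$. Since $\lambda>\nu$ is regular, there is $\zeta<\nu$ such that the set
\[
W=\{\delta<\lambda: p(c_\delta)<\mu_\zeta\text{ and }q(c_\delta)<\mu_\zeta\}
\]
is unbounded in $\lambda$. Define $s\colon W\to\mu_\zeta\times\mu_\zeta$ by $s(\delta)=(p(c_\delta),q(c_\delta))$. We call $(f,\zeta,W,s)$ a \textit{record} of $\bar S$.

For each $\xi<\nu$, the stationary set $T_\xi$ contains the supremum $\delta$ of a strictly increasing sequence $(\delta_n)_{n\in\om}$ in $W$. We choose this sequence depending only on $W$ and $\xi$. Then $(I_\delta,(c_{\delta_n}))$ is a $(\mu_\xi,S_\xi)$-gap in $L(\bar S)$, so
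\begin{equation}\label{Eq:2}
\text{the sequence }(s(\delta_n))_{n\in\om}\ \ (f,\mu_\xi)\text{-carries }[S_\xi].
\end{equation}
To finish the proof, it is enough to find $\bar S$ which has no record.\smallskip

\noindent{\bf Case 2.} \textit{We have $2^\mu=2^\kappa$ for some $\mu<\kappa$.} Then $2^{\mu_\xi}>\theta$ for each $\xi<\nu$, so we can choose $S_\xi\sub\mu_\xi$ with $[S_\xi]\notin\mathcal S_{\mu_\xi}$. If $\bar S$ had a record $(f,\zeta,W,s)$, then \eqref{Eq:2} with $\xi=\zeta+1$ would give $[S_\xi]\in\mathcal S(f,\mu_\xi,\mu_\zeta)\sub\mathcal S_{\mu_\xi}$, a contradiction.\smallskip

\noindent{\bf Case 3.} \textit{We have $2^\mu<2^\kappa$ for each $\mu<\kappa$.} The number of possible records is at most $\theta\cdot\sum_{\zeta<\nu}2^{\mu_\zeta}$. This is less than $2^\kappa$, because $\cf(2^\kappa)>\kappa$. By \eqref{Eq:2} and Proposition~\ref{Pro:Count}(a), a record of $\bar S$ determines the whole sequence $([S_\xi])_{\xi<\nu}$. There are $\prod_{\xi<\nu}2^{\mu_\xi}=2^\kappa$ such sequences, so some $\bar S$ has no record.
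\end{proof}

\section{Homogeneous extensions of metric spaces}\label{Sec:3}
All metrics in this section are bounded by $1$ and denoted by $d$. We write $a\equiv_F b$ if $d(a,z)=d(b,z)$ for each $z\in F$. Let us call a metric space $X$ a \textit{tame extension} of its subspace $M$ if for every $x\in X$, there is a finite set $F\sub M$ such that $d(x,a)=d(x,b)$ whenever $a,b\in M$ and $a\equiv_F b$. Taking finite unions of such sets, we see that a tame extension of a tame extension of $M$ is a tame extension of $M$.

\begin{lemma}\label{Le:Step}
Every infinite metric space $M$ has a tame extension $M^+$ with $|M^+|=|M|$ such that every isometry between finite subsets of $M$, and every element of $\Iso(M)$, extends to an element of $\Iso(M^+)$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of all isometries between non-empty finite subsets of $M$, and let $\Phi$ be the free group with one generator $\bar\pi$ for each $\pi\in\mathcal P$. We call the sets $\{w\}\times M$, for $w\in\Phi$, \textit{sheets}. Consider the graph on $\Phi\times M$ with edges of two kinds:
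\begin{enumerate}
\item[(i)] an edge of length $d(x,x')$ joins $(w,x)$ and $(w,x')$;
\item[(ii)] an edge of length $0$ joins $(w\bar\pi,a)$ and $(w,\pi(a))$, for $\pi\in\mathcal P$ and $a$ in the domain of $\pi$.
\end{enumerate}
Let $\tilde d$ be the minimum of $1$ and the path pseudometric of this graph, and let $M^+$ be the associated metric space. Clearly $|M^+|\leq|M|$. Note that edges of kind (ii) only join sheets adjacent in the Cayley tree of $\Phi$, and that the edges between two adjacent sheets form the graph of an isometry between finite sets.

We claim that $\tilde d((1,x),(1,x'))=d(x,x')$. Take a path from $(1,x)$ to $(1,x')$ which leaves the sheet of $1$. Choose a longest reduced word $w$ whose sheet is visited, and a maximal run of consecutive vertices in that sheet. The path enters this run from the sheet of $w'$ and returns to the same sheet, where $w'$ is $w$ without its last letter. Hence the run and the two edges adjacent to it can be replaced with one edge of kind (i) in the sheet of $w'$, without increasing the length. After finitely many such steps the path lies in the sheet of $1$, where its length is at least $d(x,x')$. This proves the claim, and we identify $M$ with the image of $\{1\}\times M$ in $M^+$.

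Let us verify that the extension is tame. For $x\in M$, the set $F=\{x\}$ works. Let $y=(w,x)$ with $w\neq1$, and let $\bar\pi^{\pm1}$ be the first letter of $w$. Denote by $F$ the union of the domain and the range of $\pi$. Every path from $y$ to the sheet of $1$ first meets that sheet at a point of $F$. Therefore
\[
\tilde d(y,a)=\min\bigl\{1,\ \min_{z\in F}\,(\tilde d(y,z)+d(z,a))\bigr\}
\]
for each $a\in M$. The right-hand side depends only on the distances from $a$ to the points of $F$.

Left multiplication by $\bar\pi$ in the first coordinate is a length-preserving automorphism of the graph. For $a$ in the domain of $\pi$, it sends $(1,a)$ to $(\bar\pi,a)$, which is at distance $0$ from $(1,\pi(a))$. So it induces an element of $\Iso(M^+)$ extending $\pi$. Finally, each $g\in\Iso(M)$ permutes $\mathcal P$ by $\pi\mapsto g\pi g^{-1}$ and thus induces an automorphism $g_*$ of $\Phi$. The mapping $(w,x)\mapsto(g_*(w),g(x))$ is a length-preserving automorphism of the graph, and it induces the required extension of $g$.
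\end{proof}

\begin{coro}\label{Cor:Hom}
Every infinite metric space $M$ has an ultrahomogeneous tame extension $X$ with $|X|=|M|$.
\end{coro}

\begin{proof}
Let $M_0=M$, $M_{n+1}=M_n^+$, and $X=\bigcup_{n\in\om}M_n$. Each $M_n$ is a tame extension of $M$, and hence so is $X$. An isometry between finite subsets of $M_n$ extends to an element of $\Iso(M_{n+1})$, then to an element of $\Iso(M_{n+2})$, and so on. The union of these extensions is in $\Iso(X)$.
\end{proof}

We now encode a linear order at all scales simultaneously.

\begin{prop}\label{Pro:X}
For every infinite linearly ordered set $L$, there exist an ultrahomogeneous metric space $X$ with $|X|=|L|$ and mappings $u_k,v_k\colon L\to X$, for $k\in\om$, with the following properties:
\begin{enumerate}
\item[{\rm (a)}] $d(u_k(a),v_k(b))$ equals $2^{-k-1}$ if $a<b$, and $2^{-k}$ if $a\geq b$;
\item[{\rm (b)}] for every finite $F\sub X$, there is a finite $E\sub L$ such that $a\sim_E b$ implies $u_k(a)\equiv_F u_k(b)$ and $v_k(a)\equiv_F v_k(b)$, for each $k\in\om$.
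\end{enumerate}
\end{prop}

\begin{proof}
Let $M$ consist of pairwise distinct points $u_k(a)$ and $v_k(a)$, where $k\in\om$ and $a\in L$. Put $d(u_k(a),v_k(b))=2^{-k-1}$ for $a<b$. All other pairs of distinct points with the same index $k$ are at distance $2^{-k}$, and points with different indices are at distance $1$. This is a metric, since the non-zero distances within one index differ by a factor of at most $2$. If $a\sim_E b$, then $u_k(a)$ and $u_k(b)$ have equal distances to each of the points $u_j(c)$ and $v_j(c)$ with $j\in\om$ and $c\in E$. The same holds for $v_k(a)$ and $v_k(b)$. Hence (b) is valid for finite sets $F\sub M$. By tameness, it is valid for all finite subsets of the space $X$ given by Corollary~\ref{Cor:Hom}.
\end{proof}

\section{Subgroups of $\kappa$-narrow topological groups}\label{Sec:4}
Let $L$ be an infinite linearly ordered set and $X$ the space in Proposition~\ref{Pro:X}. Fix a point $o\in X$ and consider the set
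\[
Z=\{z\in X^\om: z_n=o\text{ for all but finitely many }n\}
\]
with the metric $d(z,z')=\max_n d(z_n,z'_n)$. We define
\[
G_L=\Iso(Z).
\]
Since $G_L$ is a subspace of $Z^Z$ and $|Z|=|L|$, we have $w(G_L)\leq|L|$.

For $g\in\Iso(X)$ and $n\in\om$, let $g^{(n)}\in G_L$ act as $g$ on the $n$th coordinate and leave the other coordinates unchanged. Then
\begin{equation}\label{Eq:3}
d(g^{(n)}(z),z)=d(g(z_n),z_n)\quad\text{for each } z\in Z.
\end{equation}
In particular, $g\mapsto g^{(n)}$ is a continuous homomorphism of $\Iso(X)$ to $G_L$.

The reason for using infinitely many coordinates is that the stabilizer of $o$, acting on a remote coordinate, lies in any prescribed neighborhood of the identity. On such a coordinate, a continuous left-invariant pseudometric is almost a function of the distance in $X$. This is the basis of the next proof.

\begin{prop}\label{Pro:Red}
Let $H$ be a $\kappa$-narrow topological group, where $\kappa\geq\om$. There is a family $\mathcal F$ of real-valued functions on $\kappa\times\kappa$, with $|\mathcal F|\leq w(H)$, such that for every infinite linearly ordered set $L$ the following holds: if $H$ contains a copy of $G_L$, then some $f\in\mathcal F$ admits an $f$-chain of type $L$.
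\end{prop}

\begin{proof}
Choose a family $\mathcal R$ of at most $w(H)$ continuous left-invariant pseudometrics on $H$ whose open unit balls at $e$ form a local base. As $H$ is $\kappa$-narrow, for each $\rho\in\mathcal R$ there is a $\rho$-dense set $\{y^\rho_\alpha:\alpha<\kappa\}$ in $H$; repetitions are allowed. Let $\mathcal F$ consist of the functions
\begin{equation}\label{Eq:4}
f(\alpha,\beta)=\frac{\rho(y^\rho_\alpha,y^\rho_\beta)-r}{4\eps},
\end{equation}
where $\rho\in\mathcal R$ and $r,\eps$ are positive rational numbers.

Suppose that $G_L$ is a topological subgroup of $H$. Denote by $\bar o$ the point $(o,o,\ldots)$ of $Z$. There is $\rho\in\mathcal R$ such that
\begin{equation}\label{Eq:5}
h\in G_L\ \text{ and }\ \rho(e,h)<1\quad\text{imply}\quad d(h(\bar o),\bar o)<1.
\end{equation}

\noindent{\bf Claim.} \textit{For every $\eta>0$, there are $\sigma>0$ and $N\in\om$ such that $\rho(e,g^{(n)})<\eta$ whenever $n\geq N$, $g\in\Iso(X)$, and $d(g(o),o)<\sigma$.}\smallskip

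Indeed, $\rho$ is continuous on $G_L$. Hence there are a finite set $A\sub Z$ and $\sigma>0$ such that $\rho(e,h)<\eta$ for each $h\in G_L$ which moves all points of $A$ by less than $\sigma$. Choose $N$ such that $z_n=o$ for all $z\in A$ and $n\geq N$. The Claim now follows from \eqref{Eq:3}.\smallskip

We first apply the Claim with $\eta=1/2$, and choose an integer $m\geq1$ such that $2^{-m}$ is less than the resulting $\sigma$. Then we put $\eps=1/(80m)$ and apply the Claim with $\eta=\eps$. Fix $n$ greater than both values of $N$, and write $\hat g$ for $g^{(n)}$. Every $g\in\Iso(X)$ satisfies
\begin{align}
\rho(e,\hat g)&<1/2\quad\text{if } d(g(o),o)\leq2^{-m},\label{Eq:6}\\
\rho(e,\hat g)&<\eps\quad\text{if } g(o)=o.\label{Eq:7}
\end{align}

For each $x\in X$, choose $g_x\in\Iso(X)$ with $g_x(o)=x$, taking the identity for $g_o$, and put $h_x=\widehat{g_x}$. If $g\in\Iso(X)$, then $(gg_x)^{-1}g_{g(x)}$ fixes $o$. So \eqref{Eq:7} and the left invariance of $\rho$ give
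\begin{equation}\label{Eq:8}
\rho(\hat gh_x,h_{g(x)})<\eps\quad\text{for all } g\in\Iso(X)\text{ and }x\in X.
\end{equation}
We write $y_\alpha$ for $y^\rho_\alpha$, and choose $\alpha(x)<\kappa$ such that
\begin{equation}\label{Eq:9}
\rho(y_{\alpha(x)},h_x)<\eps.
\end{equation}

Our next task is to find a scale at which $\rho$ detects the order. Each distance $2^{-j}$ occurs in $X$, so by homogeneity there is $x_j\in X$ with $d(o,x_j)=2^{-j}$. Put $\varphi_j=\rho(e,h_{x_j})=\rho(h_o,h_{x_j})$. If $d(x,x')=2^{-j}$, then some $g\in\Iso(X)$ sends $o$ to $x$ and $x_j$ to $x'$. Since $\varphi_j=\rho(\hat gh_o,\hat gh_{x_j})$, it follows from \eqref{Eq:8} and \eqref{Eq:9} that
\begin{equation}\label{Eq:10}
|\rho(y_{\alpha(x)},y_{\alpha(x')})-\varphi_j|<4\eps\quad\text{whenever } d(x,x')=2^{-j}.
\end{equation}
We have $\varphi_0\geq1$ by \eqref{Eq:3} and \eqref{Eq:5}, while $\varphi_m<1/2$ by \eqref{Eq:6}. Hence there is $k<m$ with $\varphi_k-\varphi_{k+1}>1/(2m)=40\eps$. Choose a rational number $r$ satisfying
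\[
\varphi_{k+1}+20\eps<r<\varphi_k-20\eps.
\]
Let $f\in\mathcal F$ be the function \eqref{Eq:4} for these $\rho$, $r$, and $\eps$. Define
\[
p(a)=\alpha(u_k(a))\quad\text{and}\quad q(a)=\alpha(v_k(a))\quad\text{for } a\in L.
\]
We show that $(p,q)$ is an $f$-chain.

If $a<b$, then Proposition~\ref{Pro:X}(a) and \eqref{Eq:10} imply that
\[
\rho(y_{p(a)},y_{q(b)})<\varphi_{k+1}+4\eps<r-16\eps.
\]
If $a\geq b$, they imply that $\rho(y_{p(a)},y_{q(b)})>\varphi_k-4\eps>r+16\eps$. This proves (C1).

To verify (C2), take $\beta<\kappa$ and put $y=y_\beta$. The function $g\mapsto\rho(y,\hat gy)$ is continuous on $\Iso(X)$ and vanishes at the identity. So there is a finite set $F\sub X$ such that $\rho(y,\hat gy)<\eps$ for each $g$ which fixes $F$ pointwise. Suppose that $x,x'\in X$ and $x\equiv_F x'$. By ultrahomogeneity, some $g\in\Iso(X)$ fixes $F$ pointwise and sends $x$ to $x'$. Since $\rho(y,h_x)=\rho(\hat gy,\hat gh_x)$, we obtain from \eqref{Eq:8} that
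\[
|\rho(y,h_x)-\rho(y,h_{x'})|\leq\rho(\hat gy,y)+\rho(\hat gh_x,h_{x'})<2\eps.
\]
By \eqref{Eq:9}, $|\rho(y,y_{\alpha(x)})-\rho(y,y_{\alpha(x')})|<4\eps$, that is,
\[
|f(\beta,\alpha(x))-f(\beta,\alpha(x'))|<1.
\]
The function $f$ is symmetric. Therefore the finite set $E\sub L$ assigned to $F$ in Proposition~\ref{Pro:X}(b) can be taken as $E(\beta)$.
\end{proof}

\begin{thm}\label{Th:Main}
Let $\kappa$ be an uncountable cardinal. If a $\kappa$-narrow topological group $H$ contains a copy of every topological group of weight $\kappa$, then $w(H)\geq2^\kappa$.
\end{thm}

\begin{proof}
Suppose that $w(H)<2^\kappa$, and let $\mathcal F$ be as in Proposition~\ref{Pro:Red}. By Theorem~\ref{Th:Order}, there is a linearly ordered set $L$ of cardinality $\kappa$ such that no $f\in\mathcal F$ admits an $f$-chain of type $L$. Then $H$ contains no copy of $G_L$. The product of $G_L$ and a discrete group of cardinality $\kappa$ has weight exactly $\kappa$, and it has no copy in $H$ either.
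\end{proof}

Groups of weight $\kappa$ are $\kappa$-narrow. Combining Theorem~\ref{Th:Main} with Uspenskij's theorem \cite{U1}, we obtain the solution of the problem.

\begin{coro}\label{Cor:Univ}
A universal topological group of infinite weight $\kappa$ exists if and only if $\kappa=\om$.
\end{coro}

The homeomorphism group of a compact space of weight $\kappa$, with the compact-open topology, has weight at most $\kappa$ (see \cite[Theorem~3.4.16]{Eng}). So for $\kappa>\om$, no such group contains all groups of weight $\kappa$. This applies in particular to the homeomorphism group of $[0,1]^\kappa$.

We can also say how many groups are needed in place of a single universal one.

\begin{coro}\label{Cor:Fam}
Let $\kappa>\om$. Consider the families $\mathcal H$ of topological groups of weight at most $\kappa$ such that every group of weight at most $\kappa$ has a copy in some member of $\mathcal H$. The least cardinality of such a family is $2^\kappa$.
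\end{coro}

\begin{proof}
The product of the members of $\mathcal H$ is $\kappa$-narrow and has weight at most $\kappa\cdot|\mathcal H|$. Hence $|\mathcal H|\geq2^\kappa$, by Theorem~\ref{Th:Main}.

Conversely, a topological group $P$ with $|P|\leq\kappa$ and $w(P)\leq\kappa$ is described by an operation on a cardinal $\leq\kappa$ and a family of at most $\kappa$ subsets of that cardinal. So there are at most $2^\kappa$ such groups, up to topological isomorphism. Their Ra\u{\i}kov completions have weight at most $\kappa$, since a dense subspace of a topological group has the same weight as the group \cite[Lemma~3.1]{Tk}. Every group of weight at most $\kappa$ has a dense subgroup $P$ of this kind, and therefore embeds in the completion of $P$.
\end{proof}

The product of the completions in the last proof is a $\kappa$-narrow group of weight at most $2^\kappa$ which contains all groups of weight $\kappa$. Thus the bound in Theorem~\ref{Th:Main} cannot be raised.

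Without any assumption on $H$, counting the countable subsets of a dense set still gives a lower bound.

\begin{thm}\label{Th:Omega}
Let $\kappa$ be a regular uncountable cardinal. If a topological group $H$ contains a copy of every topological group of weight at most $\kappa$, then $w(H)^\om\geq2^\kappa$.
\end{thm}

\begin{proof}
Let $\tau=w(H)$. Then $H$ is $\tau$-narrow, so Proposition~\ref{Pro:Red} provides a family $\mathcal F$ of at most $\tau$ functions on $\tau\times\tau$. For each $S\sub\kappa$, the group $H$ contains a copy of $G_L$, where $L=K(\kappa,S)+\om^*$. Hence there are $f\in\mathcal F$ and $t\in(\tau\times\tau)^\om$ such that $t$ $(f,\kappa)$-carries $[S]$. By Proposition~\ref{Pro:Count}(a), the pair $(f,t)$ determines $[S]$. Therefore $2^\kappa\leq\tau\cdot\tau^\om=\tau^\om$.
\end{proof}

We have not been able to decide whether the exponent can be removed.

\begin{problem}\label{Prob:1}
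Suppose that $\kappa>\om$ and a topological group $H$ contains copies of all groups of weight $\kappa$. Must $w(H)\geq2^\kappa$?
\end{problem}

Our argument uses the stabilizers of arbitrary finite subsets of an uncountable space, and it gives no information about metrizable groups.

\begin{problem}\label{Prob:2}
For which uncountable cardinals $\kappa$ does some topological group of weight $\kappa$ contain copies of all metrizable groups of weight $\kappa$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AT} A.\,V.~Arhangel'skii and M.\,G.~Tkachenko, \textit{Topological Groups and Related Structures}, Atlantis Press and World Scientific, 2008.

\bibitem{Do} M.~Doucha, Metrical universality for groups, \textit{Forum Math.} \textbf{29} (2017), 847--872.

\bibitem{Eng} R.~Engelking, \textit{General Topology}, Heldermann Verlag, Berlin, 1989.

\bibitem{FS} I.~Farah and S.~Shelah, A dichotomy for the number of ultrapowers, \textit{J. Math. Log.} \textbf{10} (2010), 45--81.

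\bibitem{Je} T.~Jech, \textit{Set Theory}, third edition, Springer, Berlin, 2003.

\bibitem{Ka} M.~Kat\v{e}tov, On universal metric spaces, in: \textit{General Topology and its Relations to Modern Analysis and Algebra VI}, Heldermann Verlag, Berlin, 1988, 323--330.

\bibitem{KSTT} L.~Kramer, S.~Shelah, K.~Tent, and S.~Thomas, Asymptotic cones of finitely presented groups, \textit{Adv. Math.} \textbf{193} (2005), 142--173.

\bibitem{MP} B.\,R.~Mbombo and V.\,G.~Pestov, Subgroups of isometries of Urysohn--Kat\v{e}tov metric spaces of uncountable density, \textit{Topology Appl.} \textbf{159} (2012), 2490--2496.

\bibitem{MS} M.~Megrelishvili and L.~Schr\"oder, Globalization of confluent partial actions on topological and metric spaces, \textit{Topology Appl.} \textbf{145} (2004), 119--145.

\bibitem{Pe} V.~Pestov, Forty-plus annotated questions about large topological groups, in: \textit{Open Problems in Topology II} (E.~Pearl, ed.), Elsevier, Amsterdam, 2007, 439--450.

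\bibitem{Sh} S.~Shelah, General non-structure theory and constructing from linear orders, preprint, paper E59 in the author's list of publications.

\bibitem{Shk} S.\,A.~Shkarin, On universal abelian topological groups, \textit{Sb. Math.} \textbf{190} (1999), 1059--1076.

\bibitem{Tk} M.~Tkachenko, The weight and Lindel\"of property in spaces and topological groups, arXiv:1509.02874 (2015).

\bibitem{U1} V.\,V.~Uspenskij, A universal topological group with a countable base, \textit{Funct. Anal. Appl.} \textbf{20} (1986), 160--161.

\bibitem{U2} V.\,V.~Uspenskij, On the group of isometries of the Urysohn universal metric space, \textit{Comment. Math. Univ. Carolin.} \textbf{31} (1990), 181--182.

\bibitem{U3} V.\,V.~Uspenskij, On subgroups of minimal topological groups, \textit{Topology Appl.} \textbf{155} (2008), 1580--1606.

\end{thebibliography}

\end{document}
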